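\documentclass{article}
\usepackage[left=3cm,right=3cm,top=2.6cm,bottom=3.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathptmx}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Pp}{\mathscr{P}}
\newcommand{\SO}{{\operatorname{SO}(2)}}
\newcommand{\orb}{{\operatorname{orb}}}
\newcommand{\eu}{{\operatorname{eu}}}
\newcommand{\str}{{\operatorname{str}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tev}{\widetilde{\operatorname{ev}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
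\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Orbifolds, double mates, and Euler completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carqueville and L\"uders identify the Euler completed orbifold completion of a pivotal 2-category with a strictification of its idempotent completion.
We give a short proof in which all the required structure comes from one fact: the unit and counit of a two-sided adjunction are their own double mates.
Their statement involves two definitions of a symmetric Frobenius algebra, which turn out to be inequivalent.
For the first definition we prove the theorem in full generality, with an isomorphism in place of an equivalence.
For the second we show that it is false, already for vector spaces over $\mathbb F_2(t)$, and we determine exactly when the comparison functor is an equivalence.
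\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The defects of a two-dimensional oriented topological quantum field theory form a pivotal, or $\SO$-dagger, 2-category $(\B,S)$.
Gauging is described algebraically by the orbifold completion of \cite{CR}, and twisting by Euler characteristics by the Euler completion of \cite{CRS}.
The framed counterpart of the former is the idempotent completion $I\B$ of \cite{CR,DR,GJF}, whose objects are $\Delta$-separable Frobenius algebras.
It is in general not pivotal, but it carries a weaker ``$\SO$-volutive'' structure, which can be strictified.
The main result of Carqueville and L\"uders \cite[Theorem~3.34]{CL} says that this recovers the oriented theory: if the Hom categories of $\B$ are idempotent complete, then
\begin{equation}\label{eq:main}
	\big(S_\SO\circ I_\SO\circ T_\SO\big)(\B,S)\;\cong\;\big((\B,S)_\orb\big)_\eu
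\end{equation}
as $\SO$-dagger 2-categories.

The objects of $(\B,S)_\orb$ are the symmetric algebras in $I\B$, and here some care is needed.
In terms of the Nakayama automorphism $\gamma_A$, symmetry is defined in \cite[Section~3.3]{CL} by
\begin{equation}\label{eq:two}
	\text{(a)}\quad A\cong A_{\gamma_A}\ \text{ as bimodules},
	\qquad\qquad
	\text{(b)}\quad \gamma_A=1_A ,
\end{equation}
and the two conditions are treated as equivalent.
The second half of the proof given there passes from (a) to (b).
This implication fails even for $2\times2$ complex matrices (Example~\ref{ex:matrix}).
It is true that an inner Nakayama automorphism can be removed by changing the counit \cite{FS}, but that may destroy $\Delta$-separability.
Hence \eqref{eq:main} has two readings, and we settle both.
\begin{itemize}
	\item With definition (a), we prove \eqref{eq:main} with no additional hypothesis, and the equivalence is an isomorphism (Theorem~\ref{thm:main}).
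	\item With definition (b), which is the one of \cite{CR}, the statement \eqref{eq:main} is \textsl{false} in general: the two sides need not even be equivalent as 2-categories (Proposition~\ref{prop:counter}). In this reading we therefore prove less than \cite{CL} asserts. The comparison functor is always fully faithful, and we give a necessary and sufficient condition for it to be an equivalence (Proposition~\ref{prop:criterion}). The condition holds over algebraically closed fields when the Hom categories are abelian with finite-dimensional morphism spaces (Proposition~\ref{prop:abelian}).
\end{itemize}

The only earlier argument for \eqref{eq:main} that we know is that of \cite{CL}.
It rests on three lemmas: the Nakayama map is an algebra isomorphism, adjoints in $I\B$ are given by an explicit twisted formula, and the resulting double adjoints carry a volutive structure \cite[Lemmas~3.14, 3.15, 3.25]{CL}.
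These in turn rely on graphical computations, adapted in part from \cite{FS,CR}.
We use none of them, and we never need a formula for the adjoint of a bimodule.
Instead we apply the pivotal structure of $\B$ to the projection onto a relative tensor product.
This yields a single identity, \eqref{eq:key}, which gives the multiplicativity of $\gamma_A$, the twisted actions on double adjoints, and the coherence of the volutive structure.
What remains of \eqref{eq:main} is that the trivializations of a 1-morphism form a torsor.
The complete proof consists of Lemma~\ref{lem:mates}, Proposition~\ref{prop:vol} and Theorem~\ref{thm:main}; everything after that concerns reading (b).

Several ingredients are due to others.
The constructions in \eqref{eq:main}, and the comparison functor on algebras satisfying (b), are from \cite{CL}.
Viewing a Frobenius algebra as a two-sided adjunction is classical, see \cite{La}, and obtaining adjoints by passing to retracts is folklore.
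One direction of our criterion adapts \cite[Theorem~4.8]{CR}, and Proposition~\ref{prop:abelian} is close in spirit to Schaumann's results on module traces over fusion categories \cite{Sch}.
The counterexample builds on the known failure of strong separability for $p\times p$ matrices in characteristic $p$, see \cite{LP}.

\medskip

\noindent\textbf{Conventions.}
Our 2-categories and 2-functors are weak, and we suppress associators and unitors.
Horizontal composition is written as juxtaposition for 1-morphisms and as $\otimes$ for 2-morphisms, while $\circ$ is vertical composition.
An adjunction $X\dashv X'$ includes its unit $1\to X'X$ and its counit $XX'\to1$.
We use the notion of volutive structure in which \eqref{eq:main} is stated in \cite{CL}; an additional coherence condition has since been proposed in \cite{Lu}.

\section{Dagger structures}\label{sec:dagger}

In this section we recall mates, $\SO$-dagger structures and strictification, in a form that does not depend on a choice of adjoints.

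\subsection{Double mates}

A \textsl{chain} on a 1-morphism $X$ is a pair of adjunctions $X\dashv X'\dashv X''$.
Identity 1-morphisms have trivial chains, and chains on $Y$ and $X$ compose to a chain $YX\dashv X'Y'\dashv Y''X''$.
Given chains on $X$ and $Y$, a 2-morphism $f\colon X\to Y$ has a mate
\[
	f'=\big(Y'\longrightarrow X'XY'\xrightarrow{\,1\otimes f\otimes1\,}X'YY'\longrightarrow X'\big)
\]
and thus a double mate $f''\colon X''\to Y''$.
Double mates respect vertical and horizontal composition \cite{KS}.
Choosing a chain $X\dashv X^\vee\dashv X^{\vee\vee}$ on every $X$ defines the 2-functor $(-)^{\vee\vee}$.
Its coherence isomorphisms, like the comparison isomorphisms between any two chains, are double mates of identities.

\begin{lemma}\label{lem:mates}
Let $F\dashv G$ have unit $\eta$ and counit $\mu$, and let $G\dashv F$ have unit $\Delta$ and counit $\eps$.
With respect to the chains $F\dashv G\dashv F$ and $G\dashv F\dashv G$, each of $\mu,\Delta,\eta,\eps$ is its own double mate.
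\end{lemma}

\begin{proof}
Both adjunctions in the composite chain on $FG$ have unit $(1_F\otimes\eta\otimes1_G)\circ\Delta$ and counit $\mu\circ(1_F\otimes\eps\otimes1_G)$.
By the triangle identities,
\[
	\mu'=(1_{FG}\otimes\mu)\circ(1_F\otimes\eta\otimes1_G)\circ\Delta=\Delta,
	\qquad
	\Delta'=\mu\circ(1_F\otimes\eps\otimes1_G)\circ(\Delta\otimes1_{FG})=\mu .
\]
Exchanging $F$ and $G$ gives $\eps'=\eta$ and $\eta'=\eps$.
\end{proof}

\subsection{Strictification}

\begin{definition}
Let $\D$ be a 2-category with right adjoints.
An \textsl{$\SO$-volutive structure} on $\D$ is an invertible 2-transformation $S$ from the identity to $(-)^{\vee\vee}$, with components $S_x\colon x\to x$ and $S_X\colon X^{\vee\vee}S_x\to S_yX$ for $X\colon x\to y$.
It is an \textsl{$\SO$-dagger structure} if all $S_x$ are identities.
\end{definition}

In the dagger case, every chain on $X$ determines an isomorphism $s_X\colon X''\cong X^{\vee\vee}\to X$.
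The axioms of a 2-transformation then say that, for arbitrary chains and $f\colon X\to Y$,
\begin{equation}\label{eq:piv}
	s_Y\circ f''=f\circ s_X,\qquad s_{YX}=s_Y\otimes s_X,\qquad s_{1_x}=1 ,
\end{equation}
where $YX$ carries the composite chain and $1_x$ the trivial one.

The operation $T_\SO$ regards a dagger structure as a volutive one.
In the other direction, the \textsl{strictification} $S_\SO(\D,S)$ has as objects the pairs $(x,\lambda_x)$ with $\lambda_x\colon S_x\to1_x$ a 2-isomorphism.
Its 1- and 2-morphisms are those of $\D$, and its dagger structure is
\begin{equation}\label{eq:strict}
	(\lambda_y\otimes1_X)\circ S_X\circ(1_{X^{\vee\vee}}\otimes\lambda_x^{-1})\colon X^{\vee\vee}\longrightarrow X .
\end{equation}
If $S$ is already a dagger structure, the same prescription defines the \textsl{Euler completion} $(\D,S)_\eu$.
Its objects are thus pairs $(x,\psi_x)$ with $\psi_x$ an automorphism of $1_x$.

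\section{Orbifolds from idempotents}\label{sec:orb}

In this section we construct the volutive structure on the idempotent completion and prove \eqref{eq:main}.
We then turn to reading (b).
Throughout, $(\B,S)$ is an $\SO$-dagger 2-category with idempotent complete Hom categories.

\subsection{Idempotent completion}

The objects of $I\B$ are the Frobenius algebras $(A\colon a\to a,\mu,\eta,\Delta,\eps)$ in $\B$ which are $\Delta$-separable, i.e.\ $\mu\circ\Delta=1_A$.
A 1-morphism $A\to B$ is a $B$-$A$-bimodule, and 2-morphisms are bimodule maps.
Composition is the relative tensor product, which comes with a split epimorphism $\pi\colon YX\to Y\otimes_BX$, and the identity on $A$ is the regular bimodule \cite{CR}.
The Hom categories of $I\B$ are idempotent complete, since the image of an idempotent bimodule map is a bimodule.
We regard $\B$ as the full sub-2-category on the algebras $1_a$.

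Let $F_A\colon a\to A$ and $G_A\colon A\to a$ be $A$ viewed as a left and as a right module, respectively.
In $I\B$ we have $G_AF_A=A$ and $F_AG_A=AA$, and the (co)unit axioms say that
\[
	F_A\dashv G_A\ \text{ via }(\eta,\mu),\qquad G_A\dashv F_A\ \text{ via }(\Delta,\eps).
\]
We always give $F_A$ and $G_A$ the chains of Lemma~\ref{lem:mates}.
The 1-morphism in $\B$ underlying a bimodule $X\colon A\to B$ is $UX=G_BXF_A$.
For $Y\colon B\to C$, the projection $\pi\colon UY\,UX\to U(Y\otimes_BX)$ is obtained by whiskering the counit of $F_B\dashv G_B$:
\begin{equation}\label{eq:pi}
	\pi=1_{G_CY}\otimes\mu_B\otimes1_{XF_A}.
\end{equation}

\begin{definition}
The \textsl{Nakayama automorphism} $\gamma_A\colon A\to A$ is the isomorphism $s_A$ of the composite chain on $A=G_AF_A$.
This is the chain $A\dashv A\dashv A$ in $\B$ with both units $\Delta\circ\eta$ and both counits $\eps\circ\mu$.
\end{definition}

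A subscript $\gamma$ on either side of a bimodule means that the action on that side is precomposed with the Nakayama automorphism.

\begin{proposition}\label{prop:vol}
Each $\gamma_A$ is an algebra automorphism.
The 2-category $I\B$ has right adjoints $X^\star$, and it has an $\SO$-volutive structure $S'$ with $S'_A={}_\gamma A$.
\end{proposition}

\begin{proof}
By $\Delta$-separability, a bimodule $X\colon A\to B$ is a retract of $Z=F_BG_BXF_AG_A=F_B(UX)G_A$, which is a composite of 1-morphisms with right adjoints.
Let $p$ be the corresponding idempotent on $Z$.
The bijection $\Hom(ZV,W)\cong\Hom(V,Z'W)$ intertwines $p$ with its mate $p'$, so the image of $p'$ is right adjoint to $X$.

Now take any chain $X\dashv X^\star\dashv X^{\star\star}$.
Composing it with the chains on $G_B$ and $F_A$ gives a chain $UX\dashv UX^\star\dashv UX^{\star\star}$ in $\B$, and hence an isomorphism
\[
	\sigma_X:=s_{UX}\colon UX^{\star\star}\longrightarrow UX ,
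\]
natural in $X$.
For the trivial chain on the identity of $A$, this is $\gamma_A$.
By \eqref{eq:pi} and Lemma~\ref{lem:mates}, the double mate of the projection $\pi$ for $Y,X$ is the projection $\pi$ for $Y^{\star\star},X^{\star\star}$.
So \eqref{eq:piv} gives
\begin{equation}\label{eq:key}
	\sigma_{Y\otimes_BX}\circ\pi=\pi\circ(\sigma_Y\otimes\sigma_X).
\end{equation}

If $X$ or $Y$ is an identity of $I\B$, then $\pi$ is the action map.
Taking both to be identities in \eqref{eq:key} shows that $\gamma_A$ is multiplicative, and it is unital because $\eta''=\eta$.
Taking one of them to be an identity shows that $\sigma_X$ is a bimodule isomorphism $X^{\star\star}\to{}_\gamma X_\gamma$.

The bimodule $S'_A={}_\gamma A$ is invertible, with inverse $A_\gamma$.
Writing elements as shorthand for composites of structure maps, we define a natural bimodule isomorphism
\[
	S'_X\colon X^{\star\star}\otimes_A{}_\gamma A\longrightarrow{}_\gamma B\otimes_BX,
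	\qquad x\otimes\alpha\longmapsto1\otimes\sigma_X(x)\alpha ,
\]
whose inverse is $1\otimes x\mapsto\sigma_X^{-1}(x)\otimes1$.
For $X=A$ this is $x\otimes\alpha\mapsto1\otimes\gamma_A(x)\alpha$, which is the unit axiom of a 2-transformation.
Applying first $S'_X$ and then $S'_Y$ sends $y\otimes x\otimes\alpha$ to $1\otimes\sigma_Y(y)\otimes\sigma_X(x)\alpha$.
By \eqref{eq:key} this is $S'_{Y\otimes_BX}$, which is the composition axiom.
\end{proof}

We set $I_\SO(\B,S)=(I\B,S')$, and we write $\Pp$ for the left-hand side of \eqref{eq:main}.

\begin{remark}\label{rem:dict}
These are the structures used in \cite{CL}.
Let $\phi\colon A\to A^\vee$ and $g\colon A\to A^{\vee\vee}$ compare the chain $A\dashv A\dashv A$ with the chosen one.
Then $\gamma_A=S_A\circ g$, and the counit of $A^\vee\dashv A^{\vee\vee}$ satisfies $\tev\circ(\phi\otimes g)=\eps\circ\mu$.
Lemma~\ref{lem:mates} gives $(\Delta\circ\eta)^{\vee\vee}=(g\otimes g)\circ\Delta\circ\eta$, so the Nakayama map of \cite{CL} is
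\[
	(\tev\otimes1)\circ\big(\phi\otimes(\Delta\circ\eta)^{\vee\vee}\big)
	=\big((\eps\circ\mu)\otimes g\big)\circ\big(1\otimes(\Delta\circ\eta)\big)=g .
\]
Next, by transport of structure we may choose $X^\star$ such that $UX\dashv UX^\star$ is the chosen adjunction in $\B$.
Then $\sigma_X=S_{UX}$, and via $\gamma_A\colon A_{\gamma^{-1}}\cong{}_\gamma A$ the structure $S'$ takes the form given in \cite[Lemma~3.25]{CL}.
\end{remark}

\subsection{Orbifold completion}

\begin{definition}
An algebra $A\in I\B$ is \textsl{symmetric} if it satisfies condition (a) of \eqref{eq:two}, or equivalently (inverting both bimodules) if ${}_\gamma A\cong A$.
It is \textsl{strictly symmetric} if it satisfies (b).
The \textsl{orbifold completion} $(\B,S)_\orb$ is the full sub-2-category of $I\B$ on the symmetric algebras.
Its dagger structure is induced from $S'$ by \eqref{eq:strict}, using a bimodule isomorphism $\ell_A\colon{}_\gamma A\to A$ for each $A$.
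\end{definition}

The $\ell_A$ may be chosen arbitrarily.

\begin{theorem}\label{thm:main}
Let $(\B,S)$ be any $\SO$-dagger 2-category whose Hom categories are idempotent complete.
The assignment
\[
	\Phi\colon\big((\B,S)_\orb\big)_\eu\longrightarrow\big(S_\SO\circ I_\SO\circ T_\SO\big)(\B,S),
	\qquad (A,\psi_A)\longmapsto(A,\psi_A\circ\ell_A),
\]
extended by the identity on 1- and 2-morphisms, is an isomorphism of $\SO$-dagger 2-categories.
\end{theorem}

\begin{proof}
The objects of the target over $A\in I\B$ are the isomorphisms ${}_\gamma A\to A$.
They exist precisely if $A$ is symmetric, and then each is $\psi_A\circ\ell_A$ for a unique automorphism $\psi_A$ of the regular bimodule.
So $\Phi$ is bijective on objects.
Both sides take their Hom categories, composition and adjoints from $I\B$, and by \eqref{eq:strict} both dagger structures at $X\colon A\to B$ are
\[
	\big((\psi_B\circ\ell_B)\otimes1\big)\circ S'_X\circ\big(1\otimes(\psi_A\circ\ell_A)^{-1}\big).\qedhere
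\]
\end{proof}

\subsection{Strictly symmetric algebras}

Let $(\B,S)^\str_\orb$ be the full sub-2-category on the strictly symmetric algebras, with $\ell_A=1_A$.
Its dagger structure is $\sigma$, and it is the orbifold completion of \cite{CR}.
By Theorem~\ref{thm:main}, $\Phi$ restricts to a dagger 2-functor
\[
	\Phi^\str\colon\big((\B,S)^\str_\orb\big)_\eu\longrightarrow\Pp
\]
which is the identity on Hom categories.
It remains to find its essential image.
We view $\B$ as a full dagger sub-2-category of $\Pp$ via $a\mapsto(1_a,1)$.

Given $X\colon x\to y$ in $\Pp$ and a chain on it, let $e\colon XX'\to1_y$ be the first counit and $\delta\colon1_y\to X''X'$ the second unit.
The usual pivotal trace and dimension are
\[
	\tr(f)=e\circ\big((f\circ s_X)\otimes1_{X'}\big)\circ\delta\in\End(1_y)\quad\text{for }f\in\End(X),
	\qquad \dim X=\tr(1_X),
\]
where $s$ now refers to the dagger structure of $\Pp$.
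By \eqref{eq:piv} the trace is independent of the chain, it is cyclic, and $\dim(EX)=\tr(1_E\otimes\dim X)$.
It is also $\End(1_y)$-linear.
An equivalence has invertible dimension, since its units and counits are invertible.
For $F_B\colon b\to(B,\lambda)$, $\Delta$-separability reads
\begin{equation}\label{eq:trone}
	\tr(s_{F_B}^{-1})=\mu\circ\Delta=1 .
\end{equation}

Call a chain \textsl{normalized} if $X''=X$ and $s_X=1$.
Every chain can be normalized by transport along $s_X$.
If $X\dashv X'\dashv X$ is normalized then so is $X'\dashv X\dashv X'$: Lemma~\ref{lem:mates} and \eqref{eq:piv} give $e=e\circ(1\otimes s_{X'})$, which forces $s_{X'}=1$.

\begin{proposition}\label{prop:criterion}
An object $y\in\Pp$ is equivalent to one in the image of $\Phi^\str$ if and only if there are $a\in\B$ and $X\colon a\to y$ with $\dim X$ invertible.
If this holds for every $y$, then $\Phi^\str$ is an equivalence of $\SO$-dagger 2-categories.
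\end{proposition}

\begin{proof}
Whether two objects of $\Pp$ are equivalent depends only on their underlying algebras.
Suppose that $\gamma_A=1$ and that $E\colon(A,1)\to y$ is an equivalence.
For $F_A\colon a\to(A,1)$ we have $s_{F_A}=\sigma_{F_A}=\gamma_A=1$, so $\dim F_A=1$ by \eqref{eq:trone}.
Hence $\dim(EF_A)=\dim E$ is invertible.

Conversely, let $y=(B,\lambda)$ and let $\dim X$ be invertible.
Replacing $\lambda$ by $\psi\circ\lambda$ multiplies $\dim X$ by $\psi$, so we may assume that $\dim X=1$.
For a normalized chain this means $e\circ\delta=1$.
Thus $A=X'X$, with multiplication $1\otimes e\otimes1$ and comultiplication $1\otimes\delta\otimes1$, is a $\Delta$-separable Frobenius algebra in $\B$, and $\gamma_A=s_{X'}\otimes s_X=1$.
The counit $e$ makes $X$ a $B$-$A$-bimodule and $X'$ an $A$-$B$-bimodule, with $X'\otimes_BX=A$.
Moreover, $e$ is a coequalizer of
\[
	1\otimes e,\ e\otimes1\colon XX'XX'\longrightarrow XX' ,
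\]
split by $\delta$ and $1\otimes\delta$.
So $X\otimes_AX'\cong B$, and $X$ is an equivalence $A\to B$ in $I\B$.

For the last claim, choose for each $y$ an equivalence $E_y\colon(A,1)\to y$ with $A$ strictly symmetric.
There is a unique automorphism $\psi$ of the regular bimodule $A$ with $1_{E_y}\otimes\psi=\dim E_y\otimes1_{E_y}$.
By \eqref{eq:strict}, $E_y$ has dimension $1$ as a 1-morphism $(A,\psi)\to y$.
This says that the chain on $E_y$ formed by an adjoint equivalence and its inverse is normalized.
The inverse 2-functor $(Y\colon y\to z)\mapsto E_z'YE_y$ therefore sends a normalized chain to a composite of normalized chains, so it is a dagger 2-functor.
The 2-transformations exhibiting it as an inverse have the components $E_y$, and they are dagger because the chains on these components are normalized.
\end{proof}

\section{Examples and applications}

In this section we show that \eqref{eq:main} can fail for strictly symmetric algebras, and that it holds for them in a large class of linear examples.

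\subsection{State sum models}

Let $\B$ be the delooping of the category of finite-dimensional vector spaces over a field $\Bbbk$, with its standard dagger structure.
By Remark~\ref{rem:dict}, the Nakayama automorphism is determined by $\eps(\gamma_A(x)y)=\eps(yx)$.
The following computation is well known, see e.g.\ \cite{NR}.

\begin{example}\label{ex:matrix}
Every Frobenius form on $A=M_n(\Bbbk)$ is $\eps(x)=\Tr(wx)$ for an invertible matrix $w$, and
\[
	\Delta(1)=\sum_{i,j}E_{ij}w^{-1}\otimes E_{ji},\qquad
	\mu\circ\Delta=\Tr(w^{-1})\cdot1_A,\qquad
	\gamma_A(x)=w^{-1}xw .
\]
If $\Tr(w^{-1})=1$, then $A\in I\B$, and $A$ is symmetric via the bimodule isomorphism ${}_\gamma A\to A$, $x\mapsto wx$.
It is strictly symmetric only if $w$ is scalar, which forces $n\neq0$ in $\Bbbk$.
For instance, $w=\operatorname{diag}(3,3/2)\in M_2(\mathbb C)$ satisfies (a) but not (b).
\end{example}

A matrix algebra is Morita equivalent to $\Bbbk$, so this does not yet contradict \eqref{eq:main}.
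A division algebra does.

\begin{proposition}\label{prop:counter}
For $\Bbbk=\mathbb F_2(t)$, the 2-categories $\Pp$ and $((\B,S)^\str_\orb)_\eu$ are not equivalent.
\end{proposition}

\begin{proof}
Let $L=\mathbb F_4(t)$, with Galois involution $x\mapsto\bar x$ over $\Bbbk$, and consider the $\Bbbk$-algebra
\[
	Q=\left\{\begin{pmatrix}x&ty\\ \bar y&\bar x\end{pmatrix}\;\middle|\;x,y\in L\right\}\subset M_2(L).
\]
Non-zero norms $x\bar x$ have even order at $t=0$, so the determinant $x\bar x-ty\bar y$ vanishes only for $x=y=0$.
Hence $Q$ is a four-dimensional division algebra.
Its centre is $\Bbbk$, because $Q\otimes_\Bbbk L=M_2(L)$.
Pick $\omega\in\mathbb F_4\setminus\mathbb F_2$ and set $w=\operatorname{diag}(\omega,\bar\omega)\in Q$, so that $\Tr(w^{-1})=\bar\omega+\omega=1$.
The form $\Tr(w\,\cdot\,)$ on $Q$ takes values in $\Bbbk$.
Applying Example~\ref{ex:matrix} over $L$ shows that it makes $Q$ a $\Delta$-separable Frobenius algebra, which is symmetric via $x\mapsto wx$.
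Thus the category of finite-dimensional $Q$-modules is a Hom category of $\Pp$.
The endomorphism ring $Q^{\mathrm{op}}$ of its simple object has dimension $4$ over its centre.

On the other side, every Hom category is the category of finite-dimensional modules over an algebra $C=B\otimes_\Bbbk A^{\mathrm{op}}$ which is again $\Delta$-separable and strictly symmetric.
In particular $C$ and $C\otimes_\Bbbk\overline\Bbbk$ are semisimple.
Let $M_m(D)$ be a simple factor of $C$, where the division algebra $D$ has dimension $d^2$ over its centre.
Then $M_{md}(\overline\Bbbk)$ is a direct factor of $C\otimes_\Bbbk\overline\Bbbk$, so it is $\Delta$-separable and strictly symmetric.
By Example~\ref{ex:matrix}, $md$ is odd.
So the endomorphism ring of every simple $C$-module has odd dimension over its centre.

An equivalence of abelian categories preserves simple objects and their endomorphism rings.
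Hence no Hom category of $((\B,S)^\str_\orb)_\eu$ is equivalent to the category of $Q$-modules above.
\end{proof}

\subsection{Tensor categories}

The next result covers the deloopings of pivotal tensor categories over algebraically closed fields, semisimple or not, in any characteristic.

\begin{proposition}\label{prop:abelian}
Let $(\B,S)$ be linear over an algebraically closed field, with abelian Hom categories and finite-dimensional spaces of 2-morphisms.
Then $\Phi^\str$ is an equivalence of $\SO$-dagger 2-categories.
\end{proposition}

\begin{proof}
Let $y=(B,\lambda)\in\Pp$, with $B\colon b\to b$.
The category $\Pp(b,y)$ of left $B$-modules is abelian, because composition with the self-adjoint 1-morphism $B$ is exact.
Nilpotent endomorphisms in it have trace zero.
Indeed, if $f^n=0$ with $n\geqslant2$ and $f=i\circ p$ is the factorization through the image, then $(p\circ i)^{n-1}=0$ and $\tr(f)=\tr(p\circ i)$, so induction applies.

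Decompose $F_B=\bigoplus_iX_i$ into indecomposables.
Every endomorphism of $X_i$ is a scalar plus a nilpotent, so \eqref{eq:trone} becomes
\begin{equation}\label{eq:sum}
	1=\sum_ic_i\dim X_i
\end{equation}
for some scalars $c_i$.
The finite-dimensional commutative algebra $\End(1_y)$ is a product of local algebras $Z_j$.
As $X_i$ is indecomposable, exactly one of the corresponding idempotents acts on it as the identity, so $\dim X_i$ lies in a single factor.
By \eqref{eq:sum}, for each $j$ there is an index $i(j)$ such that $\dim X_{i(j)}$ is a unit of $Z_j$.
Then $\bigoplus_jX_{i(j)}$ has invertible dimension, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\end{document}
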